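\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega_{+}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Decay and asymptotics of large steady solutions of the Navier--Stokes equations in two dimensions in the presence of a wall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(u,v)$ be a steady Navier--Stokes flow with finite Dirichlet integral in the half-plane $y>0$, with a drift parallel to the wall and no slip on it, driven by a compactly supported force or by a body. Let $\omega$ be its vorticity, $r=1+|x|+y$ and $\rho=1+|x|^{1/2}+y$. With no smallness assumption and no condition at infinity, we prove that $|u|\leq C(\rho^{-2}+r^{-3/2})$, $|v|\leq Cr^{-3/2}$ and $|\omega|\leq C\rho^{-3}$. These rates are optimal. We also obtain an asymptotic expansion with two constants, whose remainder is controlled in all directions, including along the wall.
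\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the far field of a steady viscous flow in a half-plane, produced by a localized force or by a body that travels parallel to the wall. For small forces, Hillairet and Wittwer constructed a solution \cite{HW09}. They then proved its uniqueness among weak solutions and treated the flow around a small body \cite{HW12}. Boeckle and Wittwer \cite{BW1} showed that $y^{3/2}|\bu|+y^{3}|\omega|+|xy\omega|$ is bounded for this solution, where $\bu$ is the velocity and $\omega$ the vorticity. In \cite{BW2} they found a two-term expansion as $y\to\infty$, with remainders $o(y^{-5/2+\varepsilon})$ for $\bu$ and $o(y^{-9/2+\varepsilon})$ for $\omega$, uniformly in $x$. All these theorems require small data, and they give no rate for the velocity along the wall.

Our aim is to remove the smallness assumption and to find the optimal rates in both variables. In an exterior domain without a wall, the corresponding theory for a nonzero limiting velocity is due to Smith \cite{Sm}, Galdi and Sohr \cite{GS}, Sazonov \cite{Sa}, and Korobkov, Pileckas and Russo \cite{KPR}. It does not apply here, because the wall reaches infinity and creates vorticity along its whole length. For a wall with slip, see \cite{WW}. The closest result for large solutions with no slip is the recent Liouville theorem of Sun and Zhang \cite{SZ}: with no force and no body, a flow with finite Dirichlet integral and constant nonzero boundary velocity is constant. Their proof shows that the velocity converges uniformly and, for a tangential boundary velocity, that its normal component is square integrable. It does not produce pointwise rates.

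Several ideas below come from earlier work. Uniform convergence is deduced from an estimate of Guillod, Korobkov and Ren \cite{GKR}, essentially as in \cite{SZ}. The comparison of the normal velocity with the vorticity minus the harmonic extension of its wall values also appears in \cite{SZ}. We estimate these quantities differently, by means of a test function in von Mises variables and an elliptic equation for the slope of the streamlines. That equation is a variant of the equation for the flow angle (see \cite{GW,HN}). The truncation of the stream function and the Fourier transform along the wall follow \cite{HW09,HW12}. The passage from integrability to pointwise decay is in the spirit of \cite{GS,BL}.

\bigskip

We put the wall at $y=0$, so that our $y$ is the $y-1$ of \cite{BW1}. Let $\Om=\{(x,y)\in\R^2\mid y>0\}$ and identify $z=(x,y)$ with $x+iy$. The equations for $\bu=(u,v)$ and $p$ are
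\begin{equation}\label{eq:NS}
-\partial_x\bu+\Delta\bu=\bF+\bu\cdot\nabla\bu+\nabla p~,\qquad \nabla\cdot\bu=0~,\qquad \bu(x,0)=0~,
\end{equation}
and $\omega=\partial_xv-\partial_yu$. For $\bF\in C_c^\infty(\Om)$, a \emph{D-solution} is a solution which is smooth in $\overline{\Om}$ and has $\nabla\bu\in L^2(\Om)$. More generally, $\bu$ is a \emph{D-solution near infinity} if, for some $R_0$, it is smooth and solves \eqref{eq:NS} with $\bF=0$ in $\overline{\Om}\cap\{|z|\geq R_0\}$, its gradient is square integrable there, and its flux through the half-circle $|z|=R_0$ is zero. This covers every D-solution, and every flow with finite Dirichlet integral around a rigid body of any size. Let
\[
r=1+|x|+|y|~,\qquad \rho=1+|x|^{1/2}+|y|~,\qquad L=\log(1+r)~,\qquad \nabla^\perp=(-\partial_y,\partial_x)~.
\]
The far field is described by the function
\begin{equation}\label{eq:Psi}
\Psi(x,y)=\frac1{2\pi}\int_\R e^{-ikx}\,\frac{e^{-|k|y}-e^{-\kappa y}}{\kappa-|k|}\,dk~,\qquad \kappa=\sqrt{k^2-ik}~,\quad\operatorname{Re}\kappa>0~,
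\end{equation}
which is the stream function of the Oseen flow generated by a point slip on the wall. Its leading part is
\[
\Psi_0=\pi^{-1/2}\operatorname{Re}z^{-1/2}-\Theta~,\qquad \Theta=(\pi x)^{-1/2}e^{-y^2/(4x)}\ \text{ for }x>0~,\qquad\Theta=0\ \text{ for }x\leq0~.
\]
We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\bu$ be a D-solution near infinity. There are constants $C$, $c_1$, $c_2$, depending on $\bu$, such that for $|z|\geq R_0+1$,
\begin{gather}
|u|\leq C(\rho^{-2}+r^{-3/2})~,\qquad |v|\leq Cr^{-3/2}~,\qquad |\omega|\leq C\rho^{-3}~,\label{eq:decay}\\
|\omega-c_1\Delta\Psi|\leq C\Big(\frac{L}{\rho^{5}}+\frac1{\rho^{4}(y+\rho^{1/2})}\Big)~,\label{eq:asom}\\
\Big|\bu-\nabla^\perp\Big(c_1\Psi+c_2\frac{y}{|z|^2}\Big)\Big|\leq \frac{CL^2}{r^{3/2}\rho}~.\label{eq:asu}
\end{gather}
As $z\to\infty$ along a parabola $y=\tau\sqrt x$, $\tau\geq0$,
\begin{equation}\label{eq:limits}
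x\,u\to-\frac{c_1\tau e^{-\tau^2/4}}{2\sqrt\pi}~,\qquad x^{3/2}\omega\to\frac{c_1(2-\tau^2)e^{-\tau^2/4}}{4\sqrt\pi}~,
\end{equation}
and along any ray with $0<\arg z<\pi$ we have $z^{3/2}(v+iu)\to-c_1/(2\sqrt\pi)$.
\end{theorem}

\begin{corollary}\label{cor:force}
For every $\bF\in C_c^\infty(\Om)$ there exists a D-solution. Every D-solution satisfies \eqref{eq:decay} in all of $\Om$, and
\[
\int_{\Om}|\nabla\bu|^2=-\int_{\Om}\bF\cdot\bu~,\qquad c_1=\int_{\Om}(yF_1-uv)~.
\]
If $\bF$ is small in the sense of Proposition~\ref{prop:HW}, the D-solution is unique. If $\int yF_1\neq0$, then $c_1\neq0$ for the force $\varepsilon\bF$ with $\varepsilon>0$ small, so none of the exponents in \eqref{eq:decay} can be improved.
\end{corollary}

By \eqref{eq:decay}, the function $(1+y)^{3/2}|\bu|+(1+y)^3|\omega|+|x|(1+y)|\omega|$ is bounded. This is the estimate of \cite{BW1}, now for forces of any size. In addition $|x\bu|$ and $|x|^{3/2}|\omega|$ are bounded. The remainders in \eqref{eq:asu} and \eqref{eq:asom} are $O(y^{-5/2}\log^2y)$ and $O(y^{-5}\log y)$ as $y\to\infty$, uniformly in $x$. Even for small forces the second is smaller than the remainder in \cite{BW2}, by the half power which was suggested there to be attainable. We do not claim uniqueness for large forces.

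The plan is as follows. In Section~\ref{sec:red} we replace the flow by one defined in the whole half-plane, and in Section~\ref{sec:int} we derive integral equations for it. Section~\ref{sec:fun} introduces the weights and symbols in which the estimates are expressed. In Section~\ref{sec:main} we state the intermediate results and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:force} from them. They are proved in Sections~\ref{sec:Lp}--\ref{sec:sol}. The appendix lists the results that we take from the literature.

\section{Reduction to an equation for the stream function}\label{sec:red}

We write $f\lesssim g$ for $f\leq Cg$, where $C$ may depend on the solution. We set $\bU=(1+u,v)$, which solves the Navier--Stokes equations without drift term.

\begin{lemma}\label{lem:unif}
A D-solution near infinity tends to zero uniformly as $|z|\to\infty$, and $\nabla\bu\in H^2(\Om\cap\{|z|>R_0\})$.
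\end{lemma}

\begin{proof}
Hardy's inequality, applied after a cutoff near $|z|=R_0$, shows that $\bu/y$ is square integrable near infinity. Let $\delta(z)^2$ be the integral of $|\nabla\bu|^2+|\bu/y|^2$ over the part of $\Om$ outside the disk of radius $|z|/2$ about the origin. Then $\delta(z)\to0$. We claim that, for large $|z|$,
\begin{equation}\label{eq:H1}
\|\bu\|_{H^1(B_8(z)\cap\Om)}\lesssim\delta(z)~.
\end{equation}
This is clear if $y\leq16$. If $y>16$, the trace inequality in $B_{y/2}(z)$ shows that the mean of $\bu$ over $\partial B_{y/2}(z)$ is $O(\delta(z))$. The mean of $\bU$ there has therefore modulus at least $1/2$. By Proposition~\ref{prop:GKR} with $r_1=8$ and $r_2=y/2$, the mean of $\bu$ over $\partial B_8(z)$ is also $O(\delta(z))$, and Poincar\'e's inequality gives \eqref{eq:H1}. Proposition~\ref{prop:loc} now yields $|\bu(z)|\lesssim\delta(z)$. Summing its estimate over a covering by unit disks gives $\nabla\bu\in H^2$.
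\end{proof}

\begin{definition}\label{def:red}
A \emph{reduced flow} is a field $\bu=\nabla^\perp\psi$ with $\psi\in C^\infty(\overline{\Om})$ and $\psi=\partial_y\psi=0$ on the wall, such that $\bu\to0$ at infinity, $\nabla\bu\in H^2(\Om)$, and $\omega=\Delta\psi$ satisfies
\begin{equation}\label{eq:vort}
\Delta\omega-\partial_x\omega=\bu\cdot\nabla\omega+g~,\qquad g\in C_c^\infty(\overline{\Om})~.
\end{equation}
\end{definition}

For a reduced flow, $\bu$ and $\nabla\bu$ are bounded. A D-solution is a reduced flow with $g=\partial_xF_2-\partial_yF_1$.

A D-solution near infinity has a stream function $\psi$ which vanishes on both halves of the wall, since the flux is zero. Integration along circles gives $|\psi(z)|\leq\pi|z|\sup_{|\zeta|=|z|}|\bu(\zeta)|$. Let $\chi_\infty$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For large $R$, the field $\nabla^\perp(\chi_\infty(|z|/R)\psi)$ is a reduced flow, and its supremum is at most $C\sup_{|z|\geq R}|\bu|$. Thus, after a change on a bounded set, \emph{we may assume that $\bu$ is a reduced flow and that $\|\bu\|_\infty$ is as small as we wish}. We have no control on the size of the new $g$, and will need none.

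\section{Integral equations}\label{sec:int}

Let $\bu$ be a reduced flow. The function $Q(x,y)=\int_y^\infty(s-y)g(x,s)\,ds$ belongs to $C_c^\infty(\overline{\Om})$, and $\partial_y^2Q=g$. With
\[
A=u\omega~,\qquad B=v\omega+\partial_yQ~,
\]
the right-hand side $S$ of \eqref{eq:vort} has the two forms
\begin{equation}\label{eq:S}
S=\partial_x\partial_y(v^2-u^2)+(\partial_x^2-\partial_y^2)(uv)+\partial_y^2Q=\partial_xA+\partial_yB~.
\end{equation}
Let $\hat f(k,y)=\int e^{ikx}f(x,y)\,dx$. Since $\|\bu(\cdot,y)\|_{2}\leq y^{1/2}\|\nabla\bu\|_2$, all functions in question are square integrable on horizontal strips. Moreover $S$ and $\nabla^2\psi$ lie in $L^2(\Om)$. So for almost every $k$ we have $\hat\psi(k,\cdot)\in H^2(0,\infty)$ and
\[
(\partial_y^2-k^2)(\partial_y^2-\kappa^2)\hat\psi=\hat S~,\qquad \hat\psi(k,0)=\partial_y\hat\psi(k,0)=0~.
\]
The solution in $H^2$ is unique, because no nontrivial combination of $e^{-|k|y}$ and $e^{-\kappa y}$ satisfies both boundary conditions. To write it down, let
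\begin{align}
E(t)&=\frac{e^{-|k|t}-e^{-\kappa t}}{\kappa-|k|}=\int_0^te^{-|k|(t-\sigma)-\kappa\sigma}\,d\sigma~,\label{eq:E}\\
\Gamma(t)&=\frac1{\kappa^2-k^2}\Big(\frac{e^{-|k|t}}{2|k|}-\frac{e^{-\kappa t}}{2\kappa}\Big)=\frac{e^{-|k|t}+|k|E(t)}{2|k|\kappa(\kappa+|k|)}~.\label{eq:Gam}
\end{align}
Then
\begin{equation}\label{eq:der}
E'=e^{-\kappa t}-|k|E~,\qquad E''=k^2E-(\kappa+|k|)e^{-\kappa t}~,\qquad \Gamma'=-\frac{E}{2(\kappa+|k|)}~.
\end{equation}
In particular $\Gamma'(0)=0$ and $2\Gamma'''(0)=1$, so $\Gamma(|y|)$ is a fundamental solution of class $C^2$. The Green function is
\[
\hat G(k;y,s)=\Gamma(|y-s|)-\Gamma(y+s)-\frac{E(y)E(s)}{\kappa+|k|}~.
\]
Indeed it is symmetric in $y$ and $s$, and \eqref{eq:der} gives $\hat G=\partial_y\hat G=0$ at $y=0$. We also need
\begin{equation}\label{eq:W}
\hat W=(\partial_y^2-k^2)\hat G=-\frac{e^{-\kappa|y-s|}-e^{-\kappa(y+s)}}{2\kappa}+e^{-\kappa y}E(s)~.
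\end{equation}
Insert \eqref{eq:S} into $\hat\psi=\int\hat G\hat S\,ds$ and $\hat\omega=\int\hat W\hat S\,ds$, and integrate by parts. There are no boundary terms, and we obtain
\begin{align}
\hat\psi(k,y)&=\int_0^\infty\Big(ik\,\partial_s\hat G\;\widehat{(v^2-u^2)}-(k^2\hat G+\partial_s^2\hat G)\,\widehat{uv}+\partial_s^2\hat G\;\hat Q\Big)ds~,\label{eq:intpsi}\\
\hat\omega(k,y)&=\int_0^\infty\big(-ik\hat W\hat A-\partial_s\hat W\hat B\big)\,ds~.\label{eq:intom}
\end{align}
Note that $\hat\Psi=E(y)$. We write $\omega_*=\Delta\Psi$, so that $\hat\omega_*=-(\kappa+|k|)e^{-\kappa y}$.

\section{Functional framework}\label{sec:fun}

Besides $r$ and $\rho$ we use, on $\R^2$, the functions
\[
N=1+|x|+|y|^{3/2}~,\qquad Z=|z|^{-1}(1+|z|)^{-9}~.
\]
The weights $r$ and $\rho$ are subadditive, $N(z+z')\leq2(N(z)+N(z'))$, and
\[
\rho\lesssim r\lesssim\rho^2~,\qquad r+\rho^{3/2}\lesssim N\lesssim\min\{r^{3/2},\rho^2\}~.
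\]
The set $\{\rho\leq\lambda\}$ has area $O(\lambda^3)$. We have $\rho^{-\alpha}\in L^q$ if $\alpha q>3$, $r^{-\alpha}\in L^q$ if $\alpha q>2$, $N^{-1}\in L^q$ if $q>5/3$, and $Z\in L^q$ if $q<2$. In convolutions, functions on $\Om$ are extended by zero. The integration variable is $z'=(x',s)$, and we write $X=x-x'$, $r'=r(z')$, $\rho'=\rho(z')$.

For a function $m$ of $k\neq0$, possibly depending on parameters, $m\prec M$ means that $|(k\partial_k)^nm|\leq C_nM$ for all $n\geq0$, uniformly in the parameters. This relation is preserved by sums and products. We have $|\arg\kappa|<\pi/4$, $|\kappa|=(k^2+k^4)^{1/4}$, and $k\partial_k\kappa/\kappa=(2k-i)/(2k-2i)\prec1$. Therefore, for $t\geq0$,
\begin{equation}\label{eq:basic}
\kappa^{\pm1}\prec|\kappa|^{\pm1}~,\qquad(\kappa+|k|)^{-1}\prec|\kappa|^{-1}~,\qquad e^{-\kappa t}\prec e^{-|\kappa|t/2}~,\qquad e^{-|k|t}\prec e^{-|k|t/2}~.
\end{equation}
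Fix a smooth partition $1=\sum_{\lambda\in2^{\mathbb Z}}\chi(k/\lambda)$ with $\chi$ supported in $1/2\leq|k|\leq2$. Let $m_\lambda(X)$ be the inverse Fourier transform of $\chi(k/\lambda)m$. The \emph{kernel} of $m$ is $\sum_\lambda m_\lambda$.

\begin{lemma}\label{lem:symb}
Let $c>0$, $\alpha>-1$, $\beta\geq0$ and $t,t_1,t_2\geq0$.
\begin{enumerate}
\item[(a)] If $m\prec|k|^\alpha e^{-c|k|t_1-c|k|^{1/2}t_2}$ for $|k|\leq2$, then $\sum_{\lambda\leq1}|m_\lambda|\lesssim(1+|X|+t_1+t_2^2)^{-1-\alpha}$.
\item[(b)] If $m\prec e^{-c|k|t}$ for $|k|\geq1$, then $\sum_{\lambda>1}|m_\lambda|\lesssim Z(X,t)$.
\item[(c)] If $m\prec|k|^\beta e^{-c|k|^{1/2}t}$ for $|k|\geq1$, then $\sum_{\lambda>1}|m_\lambda|\lesssim(|X|+t)^{-10}$ whenever $|X|+t\geq1$.
\end{enumerate}
A sum of such majorants gives the sum of the corresponding bounds.
\end{lemma}

\begin{proof}
If $m\prec M$, integration by parts gives $|m_\lambda|\lesssim\lambda(1+\lambda|X|)^{-n}\sup_{\lambda/2\leq|k|\leq2\lambda}M$ for every $n$. In the three cases $|m_\lambda|$ is thus bounded by a multiple of
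\[
\lambda^{1+\alpha}\big(1+\lambda(|X|+t_1+t_2^2)\big)^{-n}~,\qquad\lambda\big(1+\lambda(|X|+t)\big)^{-n}~,\qquad\lambda^{1+\beta}\big(1+\lambda^{1/2}(|X|+t)\big)^{-n}~.
\]
Take $n$ large and sum over $\lambda$.
\end{proof}

\section{Decay of solutions}\label{sec:main}

From now on $\bu$ is a reduced flow. The first lemma supplies the integrability which takes the place of smallness.

\begin{lemma}\label{lem:Lp}
We have $v\in L^{14/5}(\Om)$ and $\bu\in L^{50}(\Om)$.
\end{lemma}

What matters here is that $14/5<3$ and $50<\infty$. The proof is in Section~\ref{sec:Lp}. The next three lemmas are linear estimates, and are proved in Section~\ref{sec:ker}.

\begin{lemma}\label{lem:vel}
Let $K_1=Z+r^{-2}+\rho^{-3}$ and $K_2=Z+r^{-3/2}+\rho^{-2}$. Then, almost everywhere,
\begin{align}
|\bu|&\lesssim K_1*|\bu|^2+K_2*(|uv|+|Q|)~,\label{eq:convu}\\
|v|&\lesssim(Z+r^{-3/2})*(|\bu|^2+|Q|)~.\label{eq:convv}
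\end{align}
\end{lemma}

\begin{lemma}\label{lem:W}
Let $W(X;y,s)$ be the kernel of $\hat W$, and $d=(1+|X|+y^2+s)^{1/2}$. For almost every $z$,
\begin{equation}\label{eq:repom}
\omega(z)=\int_{\Om}\big(\partial_xW\,A(z')-\partial_sW\,B(z')\big)\,dz'~.
\end{equation}
The kernels satisfy
\begin{equation}\label{eq:Wnear}
|\partial_xW|\lesssim(Z+\rho^{-3})(z-z')+d^{-3}~,\qquad|\partial_sW|\lesssim(Z+\rho^{-2})(z-z')+d^{-3}~.
\end{equation}
If $\rho=\rho(z)$ is large and $\rho'\leq\rho/2$, then
\begin{equation}\label{eq:Wfar}
|\partial_xW|\lesssim s^2\rho^{-5}~,\qquad|\partial_sW-s\,\omega_*(z)|\lesssim s\rho'^{\,2}\rho^{-5}~.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:prof}
The function $\Psi$ is smooth in $\overline{\Om}\setminus\{0\}$ and vanishes on the wall away from the origin. For $|z|\geq1$,
\begin{gather}
|\omega_*+\partial_x\Theta|\lesssim\rho^{-4}~,\qquad|\nabla(\Psi-\Psi_0)|\lesssim r^{-2}+\rho^{-3}~,\label{eq:prof1}\\
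|\omega_*|\lesssim\rho^{-4}+r^{3/2}\rho^{-6}\lesssim\rho^{-3}~,\qquad|\partial_x\omega_*|\lesssim\rho^{-5}~.\label{eq:prof2}
\end{gather}
\end{lemma}

From these lemmas we derive the following in Section~\ref{sec:sol}.

\begin{proposition}\label{prop:red}
Every reduced flow satisfies \eqref{eq:decay} in $\Om$. For $|z|\geq1$ it satisfies \eqref{eq:asom} and \eqref{eq:asu}, with some $c_2$ and with $c_1=-\int_{\Om}yB$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}

By Section~\ref{sec:red}, the solution agrees with a reduced flow outside a bounded set. So Proposition~\ref{prop:red} gives \eqref{eq:decay}--\eqref{eq:asu}. Together with \eqref{eq:prof1}, these imply
\[
\omega=-c_1\partial_x\Theta+O(\rho^{-4})~,\qquad\bu=c_1\nabla^\perp\Psi_0+O(\rho^{-3}+L^2r^{-2})~.
\]
The limits along parabolas and rays follow by differentiating $\Theta$ and $\operatorname{Re}z^{-1/2}$.\qed

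\subsection{Proof of Corollary~\ref{cor:force}}

Existence is obtained by Leray's method of invading domains, as in \cite{HW12}. By Hardy's inequality the approximate solutions satisfy $\|\nabla\bu\|_2\leq2\|y\bF\|_2$ and are locally bounded in $H^1$, whatever the size of $\bF$. Their limit is smooth by elliptic regularity.

Any D-solution is a reduced flow, so \eqref{eq:decay} holds in $\Om$. We have $\int y\,\partial_yQ=-\int Q=-\frac12\int y^2g=-\int yF_1$, and
\[
yv\omega=uv+\tfrac12\partial_x\big(y(v^2-u^2)\big)-\partial_y(yuv)~.
\]
By \eqref{eq:decay}, the integral of $y|\bu|^2$ over the half-circle of radius $R$ is $O(1/R)$. Hence $c_1=-\int yB=\int(yF_1-uv)$.

Again by \eqref{eq:decay}, every D-solution is a bounded solenoidal field in $H^1_0(\Om)$. Such fields are $H^1$ limits of solenoidal test functions \cite[Chapter III]{Ga}, so they can be used to test \eqref{eq:NS}. This gives the energy equality. If $\bu+\bw$ is a second D-solution, it also gives
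\[
\|\nabla\bw\|_2^2=\int(\bw\cdot\nabla\bw)\cdot\bu\leq2\|y\bu\|_\infty\|\nabla\bw\|_2^2~.
\]
For small $\bF$ take for $\bu$ the solution of Proposition~\ref{prop:HW}. Then $\|y\bu\|_\infty<1/2$, and so $\bw=0$. Finally, for the force $\varepsilon\bF$ the same proposition gives $\|\bu\|_2\lesssim\varepsilon$, whence $c_1=\varepsilon\int yF_1+O(\varepsilon^2)$.\qed

\section{Integrability of the velocity}\label{sec:Lp}

We prove Lemma~\ref{lem:Lp}. Its conclusion is not affected by a change of $\bu$ on a bounded set. So we assume $\|\bu\|_\infty\leq\varepsilon$, where $\varepsilon\leq1/2$ is an absolute constant fixed in Section~\ref{sec:v}. Let $m=14/5$.

\subsection{The vorticity on the wall}

Since $\omega\in H^2(\Om)$, its trace $b=\omega(\cdot,0)$ lies in $H^{3/2}(\R)$. We first show that
\begin{equation}\label{eq:b}
\|\hat b\|_{L^2(|k|\leq\lambda)}\lesssim\lambda^{1/4}~,\qquad0<\lambda\leq1~.
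\end{equation}
Let $Y=y-\psi$ be the stream function of the total flow. Then
\[
\nabla Y=(-v,1+u)~,\qquad\bU\cdot\nabla Y=0~,\qquad\Delta Y=-\omega~,\qquad y/2\leq Y\leq2y~.
\]
Let $\beta(x)$ be a Schwartz function with $\|\beta\|_2=1$ and $\hat\beta$ supported in $|k|\leq\lambda$. Then $\|\beta\|_\infty\lesssim\lambda^{1/2}$ and $\|\beta^{(n)}\|_2\leq\lambda^n$. Let $\ell=\lambda^{-1/2}$ and $\gamma(t)=t\,(1-\chi_\infty(t/\ell))$, so that $|\gamma^{(n)}|\lesssim\ell^{1-n}$.

The function $\varphi=\beta(x)\gamma(Y)$ is supported in $y\leq4\ell$. On the wall, $\varphi=0$ and $\partial_y\varphi=\beta$. Multiplying \eqref{eq:vort} by $\varphi$ and integrating gives
\[
\int_\R b\beta=\int_{\Om}g\varphi-\int_{\Om}\omega\,(\Delta\varphi+\bU\cdot\nabla\varphi)~.
\]
The first term on the right is $O(\|\beta\|_\infty)$, since $|\gamma(Y)|\leq2y$. Because $\bU\cdot\nabla Y=0$, we have
\[
\Delta\varphi+\bU\cdot\nabla\varphi=\big[\beta''\gamma+(1+u)\beta'\gamma-2v\beta'\gamma'+\beta\gamma''|\bU|^2\big]-\beta\gamma'\omega~.
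\]
The $L^2$ norm of the bracket is $\lesssim\lambda^2\ell^{3/2}+\lambda\ell^{3/2}+\lambda\ell^{1/2}+\ell^{-1/2}\lesssim\lambda^{1/4}$. The last term contributes at most $C\|\beta\|_\infty\|\omega\|_2^2\lesssim\lambda^{1/2}$. Hence $|\int b\beta|\lesssim\lambda^{1/4}$, which is \eqref{eq:b}.

Let $H$ be the harmonic extension of $b$, that is, $\hat H=e^{-|k|y}\hat b$. It is bounded and $\nabla H\in L^2$. Its part with $|k|>1$ is in $H^1(\Om)\subset L^m$. For dyadic $\lambda\leq1$, let $H_\lambda$ be its part with $\lambda/2<|k|\leq\lambda$. The Hausdorff--Young and H\"older inequalities and \eqref{eq:b} give
\[
\|H_\lambda(\cdot,y)\|_{L^m(\R)}\lesssim\lambda^{\frac12-\frac1m+\frac14}e^{-\lambda y/2}~,\qquad\|H_\lambda\|_{L^m(\Om)}\lesssim\lambda^{\frac34-\frac2m}=\lambda^{1/28}~.
\]
Therefore $H\in L^m(\Om)$.

\subsection{The normal velocity}\label{sec:v}

Let $a=(1+u)^2$, and let $\theta=v/(1+u)$ be the slope of the streamlines. Since $\Delta\bu=\nabla^\perp\omega$,
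\[
\dv(a\nabla\theta)=(1+u)\Delta v-v\Delta u=\bU\cdot\nabla\omega=\Delta\omega-g~.
\]
The function $\sigma=\omega-H$ vanishes on the wall and belongs to $L^m\cap L^\infty$. Also $\nabla\sigma\in L^2$ and $\Delta\sigma=\Delta\omega$. It follows that $\zeta=\theta-\sigma/a$ vanishes on the wall, has $\nabla\zeta\in L^2$, and satisfies
\[
\dv(a\nabla\zeta)=\dv\boldsymbol f~,\qquad\boldsymbol f=\sigma\nabla a/a-(0,\partial_yQ)~.
\]
As $\nabla a\in L^2$ and $\frac1m+\frac12=\frac67$, we have $\boldsymbol f\in L^{7/6}\cap L^2$.

We now use the perturbation argument of Meyers \cite{Me}. Let $T=\nabla\Delta^{-1}\dv$, with the Dirichlet condition on the wall. By reflection, $T$ is given by Riesz transforms, so it is bounded on $L^{7/6}$ and on $L^2$. We have
\[
\nabla\zeta=T\big((1-a)\nabla\zeta\big)+T\boldsymbol f~.
\]
Choose $\varepsilon$ so small that $T(1-a)$ has norm less than one on both spaces. The Neumann series then converges in both, and its sum is $\nabla\zeta$ by uniqueness in $L^2$. Thus $\nabla\zeta\in L^{7/6}$. Sobolev's inequality, applied to the extension of $\zeta$ by zero, gives $\zeta\in L^m$. Hence $v=(1+u)(\zeta+\sigma/a)\in L^m$.

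\subsection{The tangential velocity}

Extend $\bu$ by zero to $\R^2$. It remains solenoidal, and $\nabla\bu\in L^2\cap L^\infty$. Let $\eta\in C_c^\infty(\R^2)$ have integral one, and let $\eta_\ell=\ell^{-3}\eta(x/\ell^2,y/\ell)$. Then $u-\eta_1*u\in L^{50}$. Since $u\to0$ at infinity, $\eta_\ell*u\to0$ pointwise as $\ell\to\infty$. From $\ell\partial_\ell\eta_\ell=-2\partial_x(x\eta_\ell)-\partial_y(y\eta_\ell)$ and $\partial_xu=-\partial_yv$ we get
\[
\ell\partial_\ell(\eta_\ell*u)=2\,\partial_y(x\eta_\ell)*v-(y\eta_\ell)*\partial_yu~.
\]
Both kernels have the form $\ell\,\tilde\eta_\ell$ with a fixed $\tilde\eta\in C_c^\infty$. By Young's inequality, the $L^{50}$ norm of the right-hand side is
\[
\lesssim\ell^{\,1-3(\frac1m-\frac1{50})}\big(\|v\|_m+\|\partial_yu\|_m\big)~.
\]
The exponent is negative, because $\frac1m-\frac13=\frac1{42}>\frac1{50}$. Integrating with respect to $d\ell/\ell$ over $[1,\infty)$ gives $\eta_1*u\in L^{50}$. As $v\in L^m\cap L^\infty$, this proves Lemma~\ref{lem:Lp}.\qed

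\section{Bounds on the kernels}\label{sec:ker}

Let
\[
h(t)=e^{-|k|t/4}~,\qquad w(t)=e^{-|\kappa|t/4}~,\qquad\nu=|k|/|\kappa|~.
\]
Then $\nu\leq\min\{1,|k|^{1/2}\}$ and $w\leq\min\{h,e^{-|k|^{1/2}t/4}\}$. The integral in \eqref{eq:E}, together with \eqref{eq:basic}, gives the first of the following bounds. The others follow from it by \eqref{eq:Gam} and \eqref{eq:der}:
\begin{equation}\label{eq:Ebounds}
\begin{gathered}
E\prec h/|\kappa|~,\qquad E'\prec w+\nu h~,\qquad E''\prec|\kappa|(w+\nu^2h)~,\\
\Gamma\prec\frac{h}{|k||\kappa|^2}~,\qquad\Gamma'\prec\frac h{|\kappa|^2}~,\qquad\Gamma''\prec\frac{w+\nu h}{|\kappa|}~,\qquad\Gamma'''\prec w+\nu^2h~.
\end{gathered}
\end{equation}
In the next two subsections, $h$ and $w$ without argument are evaluated at $t=|y-s|$. We use freely that $h(y)h(s)\leq h$ and $w(y)w(s)\leq w$.

\subsection{Proof of Lemma~\ref{lem:vel}}

We have $\hat u=-\partial_y\hat\psi$ and $\hat v=-ik\hat\psi$. The symbols which arise from \eqref{eq:intpsi} are listed below, with the majorants given by \eqref{eq:Ebounds}. The last column is the bound from Lemma~\ref{lem:symb}(a), as a function of $z-z'$.
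\[
\begin{array}{c|c|c|c|c}
\text{component}&\text{source}&\text{symbols}&\text{majorant}&\text{bound for }\lambda\leq1\\ \hline
u&v^2-u^2&k\,\partial_y\partial_s\hat G&\nu w+\nu^2h&\rho^{-3}+r^{-2}\\
u&uv,\ Q&k^2\partial_y\hat G,\ \ \partial_y\partial_s^2\hat G&w+\nu h&\rho^{-2}+r^{-3/2}\\
v&v^2-u^2&k^2\partial_s\hat G&\nu^2h&r^{-2}\\
v&uv,\ Q&k^3\hat G,\ \ k\,\partial_s^2\hat G&\nu h&r^{-3/2}
\end{array}
\]
For instance,
\[
\partial_y\partial_s^2\hat G\prec w+\nu^2h+\big(w(y)+\nu h(y)\big)\big(w(s)+\nu^2h(s)\big)\lesssim w+\nu h~.
\]
No Dirac mass occurs, since $\Gamma(|y|)$ is of class $C^2$. Every majorant is $\lesssim h$, so by Lemma~\ref{lem:symb}(b) the frequencies $\lambda>1$ contribute at most $CZ(z-z')$.

Multiply the formulas for $\hat u$ and $\hat v$ by $\chi(k/\lambda)$ and invert the Fourier transform. Fubini's theorem applies, since the sources are $O(s^{1/2})$ in $L^2(dx)$ and the symbols decay exponentially in $s$ on the support of $\chi(k/\lambda)$. For each $y$ the dyadic pieces sum to $\bu(\cdot,y)$ in $L^2(\R)$. Summing their absolute values gives \eqref{eq:convu} and \eqref{eq:convv}.\qed

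\subsection{Proof of Lemma~\ref{lem:W}}

By \eqref{eq:W} and \eqref{eq:Ebounds},
\[
\hat W\prec\frac{w+w(y)h(s)}{|\kappa|}~,\qquad k\hat W\prec\nu w+\nu w(y)h(s)~,\qquad\partial_s\hat W\prec w+\nu w(y)h(s)~.
\]
Lemma~\ref{lem:symb}(a),(b) gives \eqref{eq:Wnear}. The bounds there are in $L^1+L^2$ as functions of $z'$, and $A,B\in L^2\cap L^\infty$. So the dyadic pieces of \eqref{eq:intom} can be summed by dominated convergence, which gives \eqref{eq:repom}.

For \eqref{eq:Wfar}, let
\[
\hat V(k;y,s)=\kappa^2\hat W(k;y,s)+\hat\omega_*(k,y)\,e^{-|k|s}~.
\]
From \eqref{eq:W} and $E''(s)-\kappa^2E(s)=-(\kappa+|k|)e^{-|k|s}$ we find $\partial_s^2\hat W=\hat V+\delta(s-y)$. Also $\hat W=\partial_s\hat W=0$ at $s=0$. Hence
\[
\hat W(k;y,s)=(s-y)_++\int_0^s(s-\sigma)\hat V(k;y,\sigma)\,d\sigma~.
\]
The first term does not depend on $k$, so its kernel is supported where $X=0$ and $s\geq y$. This set is excluded by $\rho'\leq\rho/2$. For such $z'$ we thus have
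\begin{equation}\label{eq:WV}
W=\int_0^s(s-\sigma)V(X;y,\sigma)\,d\sigma~,\qquad\partial_sW=\int_0^sV(X;y,\sigma)\,d\sigma~.
\end{equation}
Let $0\leq\sigma\leq s$. By subadditivity, $\rho(X,y-\sigma)\geq\rho/2$, and $\rho(\xi,y)\geq\rho/2$ for $\xi$ between $x$ and $X$. Since
\[
\hat V(k;y,\sigma)\prec|\kappa|\big(w(|y-\sigma|)+w(y)h(\sigma)\big)~,
\]
Lemma~\ref{lem:symb}(a),(c) gives $|\partial_x^nV|\lesssim\rho^{-3-2n}$ for $n\leq2$. By \eqref{eq:WV},
\[
|\partial_x^nW(X;y,\sigma)|\lesssim\sigma^2\rho^{-3-2n}~,\qquad n\leq2~.
\]
This contains the first bound in \eqref{eq:Wfar}. It also shows that the kernel of $\kappa^2\hat W$, which is $(\partial_x-\partial_x^2)W$, is $O(\sigma^2\rho^{-5})$.

Next, $\hat\omega_*(e^{-|k|\sigma}-1)\prec\sigma|k||\kappa|w(y)$, so the kernel of this symbol is $O(\sigma\rho^{-5})$. Finally $k\hat\omega_*\prec|k||\kappa|w(y)$ gives $|\partial_x\omega_*|\lesssim\rho^{-5}$ for $|z|\geq1$, and hence $|\omega_*(X,y)-\omega_*(z)|\lesssim|x'|\rho^{-5}$. Altogether,
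\[
|V(X;y,\sigma)-\omega_*(z)|\lesssim(\sigma^2+\sigma+|x'|)\rho^{-5}\lesssim\rho'^{\,2}\rho^{-5}~.
\]
Inserting this in \eqref{eq:WV} completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:prof}}

By Lemma~\ref{lem:symb}, the dyadic series for $\Psi$ and for each of its derivatives converges locally uniformly in $\overline{\Om}\setminus\{0\}$. (The proof of part (c) gives this for $|X|+t$ bounded below by any positive number.) Since $E(0)=0$, the function $\Psi$ vanishes on the wall. The bound on $\partial_x\omega_*$ was proved above.

Let $\kappa_0=\sqrt{-ik}$. The classical Laplace transform of the heat kernel, and the integral $\int_0^\infty k^{-1/2}e^{-k(y+ix)}dk=\sqrt\pi\,(y+ix)^{-1/2}$, give
\[
\hat\Theta=e^{-\kappa_0y}/\kappa_0~,\qquad\hat\Psi_0=(e^{-|k|y}-e^{-\kappa_0y})/\kappa_0~.
\]
For $|k|\leq2$ we have $\kappa=\kappa_0\sqrt{1+ik}$. Writing $w_0=e^{-|k|^{1/2}y/4}$, we deduce
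\[
\kappa-\kappa_0\prec|k|^{3/2}~,\qquad e^{-\kappa y}-e^{-\kappa_0y}\prec|k|w_0~,\qquad\frac1{\kappa-|k|}-\frac1{\kappa_0}=\frac{\kappa-\kappa_0+|k|}{\kappa_0^2}\prec1~.
\]
Consequently, for $|k|\leq2$,
\[
\hat\omega_*+\kappa_0e^{-\kappa_0y}\prec|k|w_0~,\qquad k(\hat\Psi-\hat\Psi_0),\ \partial_y(\hat\Psi-\hat\Psi_0)\prec|k|h(y)+|k|^{1/2}w_0~.
\]
For $|k|\geq1$, each term is covered by Lemma~\ref{lem:symb}(c). This proves \eqref{eq:prof1}. For $x>0$ and $|z|\geq1$,
\[
|\partial_x\Theta|\lesssim x^{-3/2}(1+y^2/x)e^{-y^2/(4x)}\lesssim x^{3/2}(x+y^2)^{-3}\lesssim r^{3/2}\rho^{-6}~,
\]
which gives the first bound in \eqref{eq:prof2}.\qed

\section{Bounds on the solution}\label{sec:sol}

We prove Proposition~\ref{prop:red}. Since $\bu$ and $\omega$ are bounded and continuous, it suffices to prove each estimate almost everywhere and for large $|z|$.

\subsection{Bounds on the velocity}

Let $f=|\bu|$. We first show that $f\in L^2$. Suppose that $f\in L^p$ with $2<p\leq50$, which holds for $p=50$ by Lemma~\ref{lem:Lp}. We have $K_1\in L^q$ for $1<q<2$ and $K_2\in L^q$ for $3/2<q<2$. Apply Young's inequality with $q$ near the lower end of each range, and use $v\in L^{14/5}$. It shows that $K_1*f^2$ and $K_2*|uv|$ lie in spaces $L^t$ with $1/t$ arbitrarily close to, respectively,
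\[
\frac2p\qquad\text{and}\qquad\frac1p+\frac5{14}-\frac13=\frac1p+\frac1{42}~.
\]
Also $K_2*|Q|\in L^{7/4}$. Since $f$ is bounded, \eqref{eq:convu} implies $f\in L^{p_1}$ with $1/p_1=\min\{1/2,\,1/p+1/100\}$. After finitely many steps, $f\in L^2$.

Next, \eqref{eq:convu} gives $f\lesssim K*(f^2+|Q|)$ with $K=Z+N^{-1}\in L^{7/4}$. Let $M(R)$ be the supremum of $f$ over $\{N\geq R\}$, and take $R$ so large that $Q$ is supported in $\{N<R\}$. If $N(z)\geq4R$ and $N(z')<R$, then $N(z-z')\geq R$, and so $K(z-z')\lesssim1/R$. Splitting the convolution at $N(z')=R$, we obtain
\[
M(4R)\leq\frac CR\big(\|f\|_2^2+\|Q\|_1\big)+C\,M(R)\,\|K\|_{7/4}\,\|f\|_{L^{7/3}(N\geq R)}~.
\]
The last norm tends to zero as $R\to\infty$. So $M(4R)\leq C/R+M(R)/8$ for large $R$, and by iteration $RM(R)$ is bounded. That is, $f\lesssim N^{-1}$.

We now have $f^2+|Q|\lesssim N^{-2}$. The function $N^{-2}$ is integrable and is $\lesssim\min\{r^{-2},\rho^{-3}\}$. By subadditivity, either $r(z-z')\geq r/2$ or $r'\geq r/2$, and likewise for $\rho$. Therefore
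\begin{align*}
(Z+r^{-3/2})*N^{-2}&\lesssim r^{-3/2}\|N^{-2}\|_1+r^{-2}\int_{r(\zeta)\leq r}(Z+r^{-3/2})(\zeta)\,d\zeta\lesssim r^{-3/2}~,\\
\rho^{-2}*N^{-2}&\lesssim\rho^{-2}\|N^{-2}\|_1+\rho^{-3}\int_{\rho(\zeta)\leq\rho}\rho(\zeta)^{-2}\,d\zeta\lesssim\rho^{-2}~.
\end{align*}
Since $K_1\lesssim K_2$, Lemma~\ref{lem:vel} gives the bounds on $u$ and $v$ in \eqref{eq:decay}.

\subsection{Bounds on the vorticity}

For $\lambda=1,2,4,\dots$ let $S_\lambda=\{z'\in\Om\mid\lambda\leq\rho'<2\lambda\}$, and let
\[
I_\lambda=\int_{S_\lambda}(|A|+\lambda|B|)\,dz'~,\qquad J_\lambda(z)=\int_{S_\lambda}\big(|\partial_xW||A|+|\partial_sW||B|\big)\,dz'~.
\]
If $\lambda\leq\rho/4$, then by \eqref{eq:Wfar} the contribution of $S_\lambda$ to \eqref{eq:repom} is
\[
-\omega_*(z)\int_{S_\lambda}sB\,dz'+O(\lambda^2\rho^{-5}I_\lambda)~.
\]
Since $|\omega_*|\lesssim\rho^{-3}$, we obtain
\begin{equation}\label{eq:shell1}
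|\omega|\lesssim\rho^{-3}\sum_{\lambda\leq\rho/4}I_\lambda+\sum_{\lambda>\rho/4}J_\lambda~.
\end{equation}
If $\sum I_\lambda<\infty$, then $c_1=-\int yB$ is well defined, and
\begin{equation}\label{eq:shell2}
|\omega-c_1\omega_*|\lesssim\rho^{-5}\sum_{\lambda\leq\rho/4}\lambda^2I_\lambda+\sum_{\lambda>\rho/4}\big(\rho^{-3}I_\lambda+J_\lambda\big)~.
\end{equation}

On $S_\lambda$ we have $s\leq2\lambda$, $|x'|\leq4\lambda^2$ and $r'\gtrsim\lambda+|x'|$. Let $\mathcal K=|\partial_xW|+|\partial_sW|$. By \eqref{eq:Wnear}, $\int_0^\infty\mathcal K\,ds\lesssim|X|^{-1/2}$. Integrating first in $s$ and then in $x'$, we find, uniformly in $z$,
\begin{equation}\label{eq:shell3}
|S_\lambda|\lesssim\lambda^3~,\qquad\int_{S_\lambda}r'^{-3/2}\lesssim\lambda^{1/2}~,\qquad\int_{S_\lambda}\mathcal K\lesssim\lambda~,\qquad\int_{S_\lambda}\mathcal K\,r'^{-3/2}\lesssim\lambda^{-1}~.
\end{equation}
There is a better bound for $\partial_xW$. The integral of $(Z+\rho^{-3})(z-z')$ over a set of area $O(\lambda^3)$ is $O(\log2\lambda)$, and $\int_\R d^{-3}dx'\lesssim(y^2+s)^{-1/2}$. Hence
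\begin{equation}\label{eq:shell4}
\int_{S_\lambda}|\partial_xW|\lesssim\log2\lambda+\frac{\lambda}{y+\lambda^{1/2}}~.
\end{equation}

Suppose that $|\omega|\lesssim\rho^{-\gamma}$ for some $\gamma\geq0$. By the bounds on the velocity, $|A|+|B|\lesssim\lambda^{-\gamma}(\lambda^{-2}+r'^{-3/2})$ on $S_\lambda$. So \eqref{eq:shell3} gives
\begin{equation}\label{eq:IJ}
I_\lambda\lesssim\lambda^{2-\gamma}~,\qquad J_\lambda\lesssim\lambda^{-1-\gamma}~.
\end{equation}
Starting from $\gamma=0$, inequality \eqref{eq:shell1} now gives in turn $\gamma=1$, $2$, $5/2$ and $3$. This completes the proof of \eqref{eq:decay}.

With $\gamma=3$, \eqref{eq:IJ} and \eqref{eq:shell2} give $|\omega-c_1\omega_*|\lesssim\rho^{-4}$. By \eqref{eq:prof2} we then have $|\omega|\lesssim\rho^{-4}+r^{3/2}\rho^{-6}$. Using this and \eqref{eq:decay}, we get on $S_\lambda$
\[
|A|\lesssim\lambda^{-5}+\lambda^{-4}r'^{-3/2}~,\qquad|B|\lesssim\lambda^{-6}+\lambda^{-4}r'^{-3/2}~.
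\]
By \eqref{eq:shell3} and \eqref{eq:shell4},
\[
I_\lambda\lesssim\lambda^{-2}~,\qquad J_\lambda\lesssim\lambda^{-5}\log2\lambda+\frac{\lambda^{-4}}{y+\lambda^{1/2}}~.
\]
A second application of \eqref{eq:shell2} proves \eqref{eq:asom}.

\subsection{Bounds on the remainder of the velocity}

Let $\tilde\psi=\psi-c_1\chi_\infty(|z|)\Psi$ and $\tilde\omega=\Delta\tilde\psi$. By Lemma~\ref{lem:prof}, $\tilde\psi$ is smooth and vanishes on the wall, and $\nabla\tilde\psi\to0$ at infinity. By \eqref{eq:asom},
\[
|\tilde\omega|\lesssim\rho^{-9/2}~,\qquad y|\tilde\omega|\lesssim L\rho^{-4}~.
\]
The Dirichlet Green potential of $\tilde\omega$ also vanishes on the wall, and its gradient also tends to zero. By reflection and Liouville's theorem it equals $\tilde\psi$. In complex notation this reads
\[
(\partial_x-i\partial_y)\tilde\psi(z)=\frac i\pi\int_{\Om}\frac{s\,\tilde\omega(z')}{(z-z')(z-\bar z')}\,dz'~.
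\]
Let $c_2=-\pi^{-1}\int y\tilde\omega$. Since $(\partial_x-i\partial_y)(y/|z|^2)=-i/z^2$, we must estimate the error made in replacing the denominator by $z^2$. Let $R=|z|$ be large. We have $\rho'\gtrsim R^{1/2}$ for $|z'|\geq R/2$. Hence
\[
\int_{|z'|\geq R/2}s|\tilde\omega|\lesssim LR^{-1/2}~,\qquad\int_{|z'|\leq R/2}|z'|\,s|\tilde\omega|\lesssim L\int_{|z'|\leq R/2}\frac{|x'|+s}{\rho'^{\,4}}\lesssim LR^{1/2}~.
\]
For $|z'|\leq R/2$ the replacement changes the kernel by $O(|z'|R^{-3})$. Also $|z-\bar z'|\geq\max\{|z-z'|,s\}$ for all $z'$. So the error is $O(LR^{-5/2})$, apart from
\[
\int_{|z-z'|\leq R/2}\frac{s|\tilde\omega(z')|}{|z-z'||z-\bar z'|}\,dz'~.
\]
We split this integral in three. For $|z-z'|\leq\rho/4$ we have $\rho'\geq\rho/2$. So the region $|z-z'|\leq1$ contributes $O(\rho^{-9/2})$, and the region $1\leq|z-z'|\leq\rho/4$ contributes $O(L^2\rho^{-4})$. In the remaining region $\rho'^{\,2}\gtrsim R+s^2$ and $|z-z'|\gtrsim\rho+|X|$, so its contribution is
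\[
\lesssim L\int_0^\infty\frac{ds}{(R+s^2)^2}\int_\R\frac{dX}{(\rho+|X|)^2}\lesssim\frac{L}{R^{3/2}\rho}~.
\]
Since $\rho\lesssim r\lesssim\rho^2$, all these terms are $O(L^2r^{-3/2}\rho^{-1})$. This proves \eqref{eq:asu}, and with it Proposition~\ref{prop:red}.\qed

\appendix

\section{Results from the literature}

The first result is the ``first basic estimate'' of \cite[Section 3]{GKR}.

\begin{proposition}\label{prop:GKR}
Let $\bU$ solve $\Delta\bU=\bU\cdot\nabla\bU+\nabla p$, $\nabla\cdot\bU=0$ in an annulus $\mathcal A$ with radii $r_1<r_2$, with $\nabla\bU\in L^2(\mathcal A)$. Let $\bar\bU_1$ and $\bar\bU_2$ be its means over the two boundary circles, and let $m=\max\{|\bar\bU_1|,|\bar\bU_2|\}>0$. Then, with a universal constant $C$,
\[
|\bar\bU_1-\bar\bU_2|\leq C\Big(1+\frac1{r_1m}\Big)\|\nabla\bU\|_{L^2(\mathcal A)}~.
\]
\end{proposition}

The second is standard local regularity. It follows by applying the interior and boundary estimates for the Stokes system \cite[Chapter IV]{Ga} three times, with the right-hand side $\bU\cdot\nabla\bu$ taken in $L^{3/2}$, in $L^2$ and in $H^1$. In the interior one subtracts the mean of $\bu$, and at the wall one uses Poincar\'e's inequality.

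\begin{proposition}\label{prop:loc}
Let $z\in\overline{\Om}$ and $D_R=B_R(z)\cap\Om$. If $\bu$ is a smooth solution of \eqref{eq:NS} with $\bF=0$ in $\overline{D_8}$ and $\|\bu\|_{H^1(D_8)}\leq1$, then, with a universal constant $C$,
\[
\|\nabla\bu\|_{H^2(D_1)}\leq C\|\nabla\bu\|_{L^2(D_8)}~,\qquad\|\bu\|_{L^\infty(D_1)}\leq C\|\bu\|_{H^1(D_8)}~.
\]
\end{proposition}

The third is the small solution of \cite{HW09,HW12}, in the form recalled in \cite[Sections 1 and 5]{BW1}. We use it only for the last two assertions of Corollary~\ref{cor:force}. Fix $\alpha>3$, and let $t=1+y$ and $\mu_j=(1+(|k|t^j)^\alpha)^{-1}$.

\begin{proposition}\label{prop:HW}
Let $\bF\in C_c^\infty(\Om)$ and $\|\bF\|=\sup_{k,y}|\hat\bF|/(t^{-7/2}\mu_1+t^{-5/2}\mu_2)$. If $\|\bF\|$ is sufficiently small, there is a D-solution with $|\hat\bu|\leq C\|\bF\|(t^{-1/2}\mu_1+\mu_2)$. In particular,
\[
\|t^{3/2}\bu\|_\infty+\|\bu\|_2\leq C\|\bF\|~.
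\]
\end{proposition}

\end{document}
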